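# Artin–Wedderburn theory in the Delannoy categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Snowden classified the simple commutative algebras in the Delannoy category $\mathcal D$, and in $\mathcal D\boxtimes\mathfrak T$ under extra hypotheses. We remove these hypotheses. We then drop commutativity and classify the exact algebras in $\mathcal D\boxtimes\mathfrak T$, relative to an arbitrary tensor category $\mathfrak T$. This gives an Artin–Wedderburn theorem for $\mathcal D$ and computes its Brauer group. We also classify the simple commutative algebras in the circular Delannoy category. Exactly two of them are not exact, which answers a question of Coulembier and Sherman.

## 1. Introduction

Let $k$ be a field. A *tensor category* is a $k$-linear abelian rigid monoidal category with objects of finite length, finite-dimensional Hom spaces, and $\operatorname{End}(\mathbf 1)=k$. Algebras are associative and unital, and are objects of the category, not ind-objects. Ideals are two-sided. An algebra is *simple* if it has exactly two ideals.

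For left $A$-modules $M,N$, the internal Hom is defined by
$$\operatorname{Hom}(X,[M,N])=\operatorname{Hom}_A(M\otimes X,N).$$
We call $A$ *exact* if $[-,-]$ is exact in each variable. Since $[M,N]$ is dual to $N^*\otimes_AM$, this says that $\otimes_A$ is exact, that is, $A$ is absolutely flat. Separable algebras are exact. In a semisimple tensor category, $A$ is exact if and only if its module category is semisimple. *Morita equivalence* means equivalence of categories of modules, as module categories over the ambient category.

Let $G=\operatorname{Aut}(\mathbf R,<)$ and let $\mathcal D=\underline{\operatorname{Rep}}(G)$ be the Delannoy category [HS, HSS1]. Write $\mathbf R^{(n)}$ for the set of increasing $n$-tuples and $\mathcal C(X)$ for the algebra of Schwartz functions on $X$.

### Previous results

For $k$ algebraically closed and $\mathfrak T$ a symmetric tensor category, Etingof and Snowden [ES] proved:

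- **(A)** Every simple commutative algebra in $\mathcal D$ is some $\mathcal C(\mathbf R^{(n)})$.
- **(B)** Every simple commutative *étale* algebra in $\mathcal D\boxtimes\mathfrak T$ is some $\mathcal C(\mathbf R^{(n)})\boxtimes E$.
- **(C)** The word "étale" can be omitted in (B) if $\mathfrak T$ is semisimple and all its simple commutative algebras are étale.

Simple associative algebras in Deligne's category $\underline{\operatorname{Rep}}(S_t)$ were classified by Harman and Kalinov [HK], after Sciarappa [Sc] treated the commutative case. Their interpolation methods do not apply to $\mathcal D$. I know of no earlier classification of noncommutative algebras in $\mathcal D$.

Simple algebras in *finite* tensor categories are exact, by Coulembier, Stroiński and Zorman [CSZ]. Coulembier and Sherman [CS, §§1, 3] ask whether artinian simple algebras are absolutely flat in general. They also ask this for finitely generated simple commutative ind-algebras. They obtain a simple commutative ind-algebra that is not absolutely flat, but leave open whether it is artinian.

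### New results

**Theorem 1.** *Let $\mathfrak T$ be any braided tensor category over any field. The simple commutative algebras in $\mathcal D\boxtimes\mathfrak T$ are exactly the algebras $\mathcal C(\mathbf R^{(n)})\boxtimes E$, with $n\ge0$ and $E$ a simple commutative algebra in $\mathfrak T$. The integer $n$ and the isomorphism class of $E$ are unique.*

This contains (A), (B) and (C). The next theorem needs neither commutativity nor a braiding.

**Theorem 2.** *Let $\mathfrak T$ be any tensor category over any field. An algebra in $\mathcal D\boxtimes\mathfrak T$ is simple and exact if and only if it is Morita equivalent to $\mathcal C(\mathbf R^{(n)})\boxtimes E$, with $n\geq 0$ and $E$ a simple exact algebra in $\mathfrak T$. The integer $n$ and the Morita class of $E$ are unique. Every exact algebra is a finite product of simple exact algebras.*

Let $G_n\cong G^{n+1}$ be the stabilizer of $(1,\dots,n)\in\mathbf R^{(n)}$.

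**Corollary 3 (Artin–Wedderburn theorem).** *An algebra in $\mathcal D$ has a semisimple module category if and only if it is a finite product of algebras*
$$\operatorname{Ind}_{G_n}^G\big(\underline{\operatorname{End}}(V)\big)\otimes_k\Delta ,$$
*where $V$ is a nonzero object of $\underline{\operatorname{Rep}}(G_n)=\mathcal D^{\boxtimes(n+1)}$ and $\Delta$ is a finite-dimensional division algebra over $k$. Each such factor determines $(n,V,\Delta)$ up to isomorphism.*

*The Azumaya algebras in $\mathcal D$ are the algebras $\underline{\operatorname{End}}(V)\otimes\Delta$ with $0\ne V\in\mathcal D$ and $\Delta$ central. Thus $\operatorname{Br}(\mathcal D)=\operatorname{Br}(k)$.*

Let $\Pi$ be the group of orientation-preserving homeomorphisms of the circle $\mathbf S=\mathbf R\cup\{\infty\}$. The circular Delannoy category $\underline{\operatorname{Rep}}(\Pi)$ is a non-semisimple symmetric tensor category [HSS2]. Let $Z_\bullet, Z_\circ\subset\mathcal C(\mathbf S)$ be the spaces of left-continuous and right-continuous step functions.

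**Theorem 4.** *Over any field, $Z_\bullet$ and $Z_\circ$ are simple commutative algebras in $\underline{\operatorname{Rep}}(\Pi)$ that are not exact. If $k$ is algebraically closed, the simple commutative algebras in $\underline{\operatorname{Rep}}(\Pi)$ are exactly $Z_\bullet$, $Z_\circ$, and the $\mathcal C(X)$ with $X$ a transitive $\Pi$-set.*

An algebra of finite length is artinian and finitely generated. So Theorem 4 answers both of the above questions from [CS] negatively. Without commutativity, there is a counterexample even in a semisimple category.

**Theorem 5.** *Over any field, $\mathcal D$ contains a simple algebra that is not exact.*

Thus exactness cannot be omitted from Theorem 2. We do not classify the simple algebras that are neither commutative nor exact.

The strategy of shrinking an algebra by restricting to open subgroups comes from [ES]. So does the algebra $\mathbf 1\oplus L_\bullet$ in $\mathcal D$, of which $Z_\bullet$ is the circular analogue. The main new ingredients are an annihilator lemma valid for all simple algebras (Lemma 4.1) and a descent argument for Morita equivalences (§6).

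## 2. Preliminaries

### Known facts

We use the following results of [HS, HSS1]. They are summarized in [ES, §3] and [ES2, §3]. We regard $G$ as the stabilizer of $\infty$ in $\Pi$. A *$U$-set* has open stabilizers and finitely many orbits.

**(F1) The concrete model.** Let $U\subset\Pi$ be open. Objects of $\underline{\operatorname{Rep}}(U)$ are smooth modules over a completed group algebra. In particular they are vector spaces with a $U$-action. Restriction to an open subgroup is an exact faithful tensor functor.

For a $U$-set $X$, the object $\mathcal C(X)$ consists of the functions invariant under some open subgroup. It is a separable commutative algebra under the pointwise product, and $\mathcal C(X)\otimes\mathcal C(Y)=\mathcal C(X\times Y)$. Invariant kernels define morphisms by integration, where points have measure $1$ and open intervals have measure $-1$. The pairing $\int fg$ makes $\mathcal C(X)$ self-dual.

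One has $\operatorname{Hom}(\mathcal C(U/V),M)=M^V$. The object $\mathcal C(X)$ is generated by one point mass $\delta_x$ from each orbit. Likewise $M\otimes\mathcal C(X)$ is generated by the vectors $m\otimes\delta_x$, and $M\otimes N$ is generated by pure tensors.

**(F2) Open subgroups.** The open subgroups of $G$ are the pointwise stabilizers $G(S)$ of finite sets $S\subset \mathbf R$. If $|S|=s$, then $G/G(S)=\mathbf R^{(s)}$, $G(S)\cong G^{s+1}$, and $\underline{\operatorname{Rep}}(G(S))=\mathcal D^{\boxtimes(s+1)}$.

**(F3) Simple objects.** The category $\mathcal D$ is semisimple. Its simple objects $L_\lambda$ are absolutely simple and are indexed by words $\lambda$ in the letters $\bullet,\circ$.

Say that $(a,b]$ has type $\bullet$ and $[a,b)$ has type $\circ$. If $|\lambda|=n$, then $L_\lambda\subset\mathcal C(\mathbf R^{(n)})$ is generated by the indicators of the boxes $J_1\times\dots\times J_n$, where $J_1<\dots<J_n$ and $J_i$ has type $\lambda_i$. Its dual is $L_{\lambda^\vee}$, where $\vee$ exchanges the two letters. Its multiplicity in $\mathcal C(\mathbf R^{(s)})$ is $\binom sn$. Hence $\dim L_\lambda^{G(S)}=\binom{|S|}{n}$.

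**(F4) Restriction.** The restriction of $L_\lambda$ to $G(\{0\})$ is the direct sum of the objects $L_\alpha\boxtimes L_\beta$, over all ways to cut $\lambda$ as $\alpha\beta$ or as $\alpha c\beta$ with $c$ a letter.

**(F5) Induction.** For open $V\subset U\subset G$, restriction has a faithful two-sided adjoint $\operatorname{Ind}_V^U$, and $\operatorname{Ind}_V^U\mathbf 1=\mathcal C(U/V)$.

### Constant objects and degree

For open $U\subset G$ put $\mathfrak T_U=\underline{\operatorname{Rep}}(U)\boxtimes\mathfrak T$. Every object has an isotypic decomposition $M=\bigoplus_L L\boxtimes M_L$, with $L$ simple in $\underline{\operatorname{Rep}}(U)$ and $M_L\in\mathfrak T$.

Objects $\mathbf 1\boxtimes T$ are called *constant* and are identified with objects of $\mathfrak T$. We write $M^U$ for the constant component of $M$. This is an exact functor of $M$. Subobjects of constant objects are constant. By (F4), an object with a constant restriction is constant.

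For $M=\bigoplus L_\lambda\boxtimes M_\lambda\in\mathfrak T_G$, the *degree* $\deg M$ is the largest $|\lambda|$ with $M_\lambda\neq0$. In the same way, an object of $\mathfrak T_{G(S)}$ has a degree in each of its $|S|+1$ Delannoy factors. By (F3),
$$\operatorname{length}M^{G(S)}=\sum_\lambda\binom{|S|}{|\lambda|}\operatorname{length}M_\lambda. \tag{1}$$

### Families and descent

By (F5), the projection formula and the Barr–Beck theorem, $\operatorname{Ind}_V^U$ identifies $\mathfrak T_V$ with the category of $\mathcal C(U/V)$-modules in $\mathfrak T_U$. Restriction becomes $\mathcal C(U/V)\otimes-$.

Consequently, for an algebra $J\in\mathfrak T_V$, modules over $\operatorname{Ind}J$ are the same as modules over $J$, and likewise for ideals. The internal Hom in $\mathfrak T_U$ is the induction of the internal Hom in $\mathfrak T_V$. So $\operatorname{Ind}J$ is simple if $J$ is simple, and exact if $J$ is exact.

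For a $U$-set $X$, a *family over $X$* is a $\mathcal C(X)$-module in $\mathfrak T_U$. It has fibers $M_x\in\mathfrak T_{U_x}$. To give a family, or a morphism of families, is to give its fiber at one point of each orbit. Pullback along a map of $U$-sets restricts the fibers to the smaller stabilizers.

For $X\ne\emptyset$, faithfully flat descent along $\mathbf 1\to\mathcal C(X)$ reads as follows. An object of $\mathfrak T_U$ is the same as a family over $X$, together with an isomorphism of families $\theta_{xy}\colon M_y\to M_x$ over $X^2$ satisfying $\theta_{xy}\theta_{yw}=\theta_{xw}$ over $X^3$. The same holds for modules over an algebra in $\mathfrak T_U$.

In particular, let $M\in\mathfrak T_G$ and $I\subset M|_U$. Then $I$ determines a family of subobjects $I_x\subset M|_{G_x}$, for $x\in G/U$, called its *translates*. We compare translates by restricting to a common open subgroup. The stabilizer $H=\{g: I_{gU}=I\}$ is an open subgroup containing $U$. By descent over $H/U$, **$I$ is the restriction of a subobject of $M|_H$.**

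## 3. Exact algebras

Internal Homs commute with restriction, since they are built from tensor products, duals and kernels. For a constant algebra $E$ and $E$-modules $W,W'$ in $\mathfrak T_U$,
$$[W,W']=\bigoplus_{L,L'}(L^*\otimes L')\boxtimes[W_L,W'_{L'}]. \tag{2}$$
So $E$ is exact in $\mathfrak T$ if and only if it is exact in $\mathfrak T_U$.

A *corner* of $A$ is an algebra $eAe$, with $e\in\operatorname{Hom}(\mathbf 1,A)$ idempotent. If $AeA=A$, the usual Morita argument shows that $M\mapsto eM=[Ae,M]$ is a Morita equivalence from $A$ to $eAe$.

**Lemma 3.1.** *Let $A\in\mathfrak T_U$ be exact.*

1. *The restriction of $A$ to any open $V\subset U$ is exact.*
2. *Every ideal of $A^U$ is a direct factor of $A^U$.*
3. *Every ideal of $A$ is a direct factor of $A$. Hence $A$ is a finite product of simple exact algebras, and every corner of $A$ is exact.*

*Proof.* (1) Since $\mathcal C(U/V)$ is separable, every $A|_V$-module $M$ is naturally a direct summand of $\operatorname{Res}\operatorname{Ind}M$. So $[M,N]$ is naturally a summand of $\operatorname{Res}[\operatorname{Ind}M,\operatorname{Ind}N]$, which is exact in each variable.

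(2) Let $K$ be an ideal of $R=A^U$, and put $M=AK$. This is a left ideal of $A$ with $M^U=K$ and $MR\subset M$. Right multiplication gives an algebra map $\rho\colon R\to[M,M]^U$.

By exactness, the inclusion $M\subset A$ induces a surjection $M=[A,M]\to[M,M]$. Taking constant components shows that $\rho|_K$ is surjective. Thus $R=K+K'$, where $K'=\ker\rho$ is an ideal with $KK'=0$.

It follows that $K=KR=K^2$. So every ideal of $R$ is idempotent. Since $(K\cap K')^2=0$, we get $K\cap K'=0$ and $R=K\times K'$.

(3) The first statement is the case of (2) with no Delannoy factors and with $\mathfrak T_U$ in place of $\mathfrak T$. (It also appears in [CS, §3].) A corner $eAe$ is Morita equivalent to the direct factor $AeA$, so it is exact. ∎

## 4. Reduction to a constant algebra

Let $A\in\mathfrak T_G$ be an algebra of degree $n>0$, and let $|S|=s$. For $0\le i\le s$, let $T_i\subset A|_{G(S)}$ be the sum of the isotypic components of degree $n$ in the $i$th factor. By (F4),
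$$T_i\cong\bigoplus_{|\lambda|=n}(\mathbf 1\boxtimes\dots\boxtimes L_\lambda\boxtimes\dots\boxtimes\mathbf 1)\boxtimes A_\lambda,$$
with $L_\lambda$ in position $i$. Multiplication by $A^{G(S)}$ preserves every isotypic component. Hence the left annihilator $K_S$ of $T=\bigoplus_iT_i$ in $A^{G(S)}$ is an ideal of $A^{G(S)}$.

**Lemma 4.1.** *If $A$ is simple of degree $n>0$, then $K_S\ne0$ for some $S$.*

*Proof.* Suppose first that $n\ge2$. The action on the multiplicity objects of $T$ gives an embedding
$$A^{G(S)}/K_S\hookrightarrow\bigoplus_{i=0}^s\ \bigoplus_{|\lambda|=n}A_\lambda\otimes A_\lambda^*.$$
The length of the right side is linear in $s$. By (1), $A^{G(S)}$ has length at least $\binom sn$. So $K_S\neq0$ for large $s$.

Now let $n=1$, and take $S=\{0\}$. Write $A=A^G\oplus N$, where
$$N=(L_\bullet\boxtimes A_\bullet)\oplus(L_\circ\boxtimes A_\circ).$$
The component $N\otimes N\to A^G$ of the multiplication is nonzero, since otherwise $N$ would be a nonzero proper ideal. This component is given by the integration pairing between $L_\bullet$ and $L_\circ$, together with two maps
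$$A_\bullet\otimes A_\circ\to A^G,\qquad A_\circ\otimes A_\bullet\to A^G.$$
At least one of these maps is therefore nonzero.

Put $u=1_{(-\infty,0]}$ and $v=1_{[0,\infty)}$. We have $u=-\int_{a<0}1_{(a,0]}\,da\in L_\bullet$, and similarly $v\in L_\circ$. Consider the subobjects $P=u\otimes A_\bullet$ and $Q=v\otimes A_\circ$ of $A^{G(S)}$. Since $\int uv=1$, we have $PQ+QP\ne0$.

We claim that $PT_1=0$. For an open interval $I$ and a letter $c$, let $L_c(I)\subset\mathcal C(I)$ be the copy of $L_c$ for $\operatorname{Aut}(I,<)$. By (F3), extension by zero embeds it in $L_c$. Then $T_1=\bigoplus_cL_c((0,\infty))\boxtimes A_c$. So it suffices to show that every morphism
$$f\colon L_\bullet\otimes L_c\to L_\mu,\qquad|\mu|\le1,$$
in $\mathcal D$ kills $u\otimes L_c((0,\infty))$.

Over $G(\{1\})$, the subobject $L_\bullet((-\infty,1))\otimes L_c((1,\infty))$ is the simple object $L_\bullet\boxtimes L_c$. By (F4) it does not occur in $L_\mu$, so $f$ kills it. As $u\in L_\bullet((-\infty,1))$, the map $f$ kills $u\otimes L_c((1,\infty))$. Hence $f$ is not injective on the simple $G(\{0\})$-object $u\otimes L_c((0,\infty))$, and so kills it. This proves the claim.

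Symmetrically, $QT_0=0$. Both $P$ and $Q$ preserve $T_0$ and $T_1$. Therefore $0\ne PQ+QP\subset K_S$. ∎

Fix one of two classes of algebras: the simple commutative algebras (with $\mathfrak T$ braided), or the simple exact algebras. Let $A\in\mathfrak T_U$ be in the class. A *reduction* of $A$ is an algebra $B\in\mathfrak T_V$ in the same class, with $V\subset U$ open, such that

- $B$ is a quotient of $A|_V$, in the commutative case;
- $B$ is a corner of $A|_V$, in the exact case.

A reduction of a reduction is a reduction.

**Proposition 4.2.** *Every algebra $A\in\mathfrak T_G$ in either class has a constant reduction.*

*Proof.* We use induction on $n=\deg A$, for all $\mathfrak T$ at once. The case $n=0$ is trivial. Let $n>0$, and choose $S$ with $K_S\ne0$. We first find a reduction $B\in\mathfrak T_{G(S)}$ of degree less than $n$ in every factor.

In the commutative case, $TA$ is an ideal of $A|_{G(S)}$. It is proper because $K_S$ kills it. Take $B$ to be a simple quotient of $A/TA$.

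In the exact case, Lemma 3.1 shows that $K_S$ is a direct factor of $A^{G(S)}$. Its unit $e$ is a nonzero idempotent with $eT=0$. So $eAe$ has degree less than $n$ in every factor. It is exact, and we take $B$ to be one of its simple factors.

Now view $B$ in $\mathcal D\boxtimes\mathfrak T'$, where $\mathfrak T'=\mathcal D^{\boxtimes s}\boxtimes\mathfrak T$. By induction, after shrinking the first factor of $G(S)$, it has a reduction $\mathbf 1\boxtimes B'$. The algebra $B'\in\mathfrak T'$ belongs to the same class. It has degree less than $n$ in each of the remaining $s$ factors, because $\mathbf 1\boxtimes B'$ is a subquotient of the restriction of $B$. Repeating this for each remaining factor gives a constant reduction. ∎

## 5. Proof of Theorem 1

If $|\lambda|=n$, then $L_\lambda$ occurs once in $\mathcal C(\mathbf R^{(n)})$. So for $A\subset\mathcal C(\mathbf R^{(n)})\boxtimes E$, the multiplicity object $A_\lambda$ is a subobject of $E$. We identify points of $\mathbf R^{(n)}$ with $n$-element subsets of $\mathbf R$.

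**Lemma 5.1.** *Let $E\ne0$ be a commutative algebra in $\mathfrak T$, and let $A\subset\mathcal C(\mathbf R^{(n)})\boxtimes E$ be a subalgebra. Suppose that for every finite $S$, the evaluation map*
$$A|_{G(S)}\to\prod_{x\subset S,\ |x|=n}E$$
*is surjective. Then the $A_\lambda$ with $|\lambda|=n$ are ideals of $E$, and they are not all zero.*

*Proof.* Taking constant components gives $\operatorname{length}A^{G(S)}\ge\binom{|S|}n$ for all $S$. By (1), some $A_\lambda$ with $|\lambda|=n$ is nonzero.

Now fix any $\lambda$ of length $n$, and a point $x\in\mathbf R^{(n)}$. Using the intervals $(x_i-\eta,x_i]$ and $[x_i,x_i+\eta)$ for small $\eta$, choose indicators of boxes
$$\phi\in L_\lambda,\qquad\phi'\in L_{\lambda^\vee},\qquad\text{with }\ \phi\phi'=\delta_x. \tag{3}$$
Work over an open subgroup fixing $\phi$ and $\phi'$. Let $p\colon\mathcal C(\mathbf R^{(n)})\boxtimes E\to E$ be integration against $\phi'$.

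The integration pairing is $G$-invariant, so $p$ kills every $G$-isotypic component except $L_\lambda\boxtimes E$. Hence $p(A)\subset A_\lambda$. By (3),
$$E\,A_\lambda=\operatorname{ev}_x(A)\,A_\lambda=p\big(A\cdot(\phi\otimes A_\lambda)\big)\subset p(A)\subset A_\lambda. \qquad ∎$$

*Proof of Theorem 1.* Let $A$ be simple and commutative. By Proposition 4.2, some $A|_U$ has an ideal $\mathfrak m$ whose quotient $E$ is constant and simple. By descent, $\mathfrak m$ is defined over its stabilizer, and the quotient is still constant. So we may assume that $U$ is this stabilizer.

Write $G/U=\mathbf R^{(n)}$. Adjunction gives an algebra map
$$A\to\operatorname{Ind}_U^GE=\mathcal C(\mathbf R^{(n)})\boxtimes E,$$
which is injective since $A$ is simple. Evaluation at $x$ is surjective on $A$, and its kernel is the translate $\mathfrak m_x$. For $x\subset S$, these kernels are distinct maximal ideals of $A|_{G(S)}$. By the Chinese remainder theorem, Lemma 5.1 applies.

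Since $E$ is simple, $A_\lambda=E$ for some $\lambda$ of length $n$. The ideal $A\cdot(L_\lambda\boxtimes E)$ equals $A$, so it has a nonzero constant component. This forces $A_{\lambda^\vee}\neq0$, and hence $A_{\lambda^\vee}=E$.

By (3), the subobject $L_\lambda\cdot L_{\lambda^\vee}$ of $\mathcal C(\mathbf R^{(n)})$ contains a point mass. It is therefore all of $\mathcal C(\mathbf R^{(n)})$. Thus $A=\mathcal C(\mathbf R^{(n)})\boxtimes E$.

Conversely, this algebra is $\operatorname{Ind}E$, which is simple when $E$ is simple. Finally, $n=\deg A$ and $E=A^G$, which gives uniqueness. ∎

## 6. Proofs of Theorem 2 and Corollary 3

Let $A\in\mathfrak T_G$ be simple and exact. By Proposition 4.2, there are an open subgroup $U$ and an idempotent $e$ of $A|_U$ such that $E=eAe$ is constant, simple and exact.

### Step 1: $A$ is induced

By Lemma 3.1, $A|_U$ is a product of simple algebras. As $eAe$ is simple, $e$ lies in a single factor $J$, and $J=JeJ$.

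The algebra $J$ stays simple over every open subgroup. Indeed, any ideal $I$ of a restriction of $J$ satisfies $I=J(eIe)J$, and $eIe$ is $0$ or $E$. So any two translates of $J$ are simple direct factors of a common restriction of $A$. They are therefore equal or have product zero.

Let $H\supset U$ be the stabilizer of $J$. Then $J$ descends to an ideal of $A|_H$, which is a direct factor by Lemma 3.1. Put $X=G/H$. For $x\in X$, let $c_x$ be the unit of $J_x$ and let $\pi_x\colon A\to J_x$ be the projection. We have $\pi_y(c_x)=0$ for $x\ne y$.

The $\pi_x$ form a surjective algebra map
$$\pi\colon\mathcal C(X)\otimes A\to\operatorname{Ind}_H^GJ.$$
Its restriction $\iota$ to $1\otimes A$ is injective, because $A$ is simple. Let $\zeta\colon\mathcal C(X)\to A$ be the morphism $\delta_x\mapsto c_x$. Comparing fibers at each $y\in X$ gives $\iota(c_x)=\pi(\delta_x\otimes1)$. So $\iota\zeta$ is the restriction of $\pi$ to $\mathcal C(X)\otimes 1$.

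The subalgebra $\iota(A)$ thus contains both $\pi(\mathcal C(X)\otimes1)$ and $\pi(1\otimes A)$. Hence
$$A\cong\operatorname{Ind}_H^GJ. \tag{4}$$

We know that $J$ is Morita equivalent to $E$ over $U$. It remains to prove this over $H$.

### Step 2: elementary modules

For open $V\subset H$, call a $J$-module $M\in\mathfrak T_V$ *elementary* if $[M,M]$ is constant.

If $L$ is a nontrivial simple object of $\underline{\operatorname{Rep}}(V)$, then $L^*\otimes L$ is not constant. Otherwise it would equal $\mathbf 1$, and $L$ would stay simple under all restrictions, contrary to (F4). By (2), an $E$-module $W$ therefore has $[W,W]$ constant if and only if $W$ is constant.

For $V\subset U$, the Morita equivalence $M\mapsto eM$ preserves internal Homs and commutes with restriction. So it identifies elementary $J$-modules with $E$-modules in $\mathfrak T$. The same applies to the $H$-translates of $e$. We obtain:

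> **(∗)** If $V'\subset V$ are open and $V$ lies in an $H$-conjugate of $U$, then restriction from $V$ to $V'$ is an equivalence on elementary $J$-modules.

### Step 3: descent

Write $H=G(S_0)$ and $U=G(S)$, with $S_0\subset S$. Identify $Y=H/U$ with the $H$-orbit of the finite set $z_0=S\setminus S_0$.

For $x,z\in Y$, write $x\ll z$ if, in each component of $\mathbf R\setminus S_0$, every point of $x$ lies to the left of every point of $z$. This relation has the following property:

> **(∗∗)** For any $x_1,\dots,x_r\in Y$, the elements $z$ with $x_i\ll z$ for all $i$ form exactly one orbit of $H_{x_1}\cap\dots\cap H_{x_r}$.

Indeed, in each component one chooses a prescribed number of points in the interval to the right of all the $x_i$. In particular, the pairs $x\ll z$ form a single $H$-orbit.

Let $(P_z)_{z\in Y}$ be the family of elementary modules with $P_{z_0}=Je$. Choose $x_0\ll z_0$ and put $V=H_{x_0}\cap U$. By (∗), there is an elementary module $Q_{x_0}$ over $H_{x_0}$ with an isomorphism $P_{z_0}|_V\to Q_{x_0}|_V$. These data define a family $(Q_x)_{x\in Y}$ and an isomorphism of families
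$$\varphi_{xz}\colon P_z\to Q_x\qquad\text{over }\{(x,z):x\ll z\}.$$

By (∗∗), the projection
$$\{(x,y,z):x\ll z,\ y\ll z\}\to Y^2$$
is bijective on $H$-orbits. By (∗), there is then a unique isomorphism of families $\theta_{xy}\colon Q_y\to Q_x$ over $Y^2$ whose pullback is $\varphi_{xz}\varphi_{yz}^{-1}$.

Given $x,y,w\in Y$, choose $z$ with $x,y,w\ll z$. After restricting to the stabilizer of these four elements,
$$\theta_{xy}\theta_{yw}=\varphi_{xz}\varphi_{yz}^{-1}\varphi_{yz}\varphi_{wz}^{-1}=\theta_{xw}.$$
Restriction is faithful, so $\theta$ is a descent datum. We obtain a $J$-module $Q\in\mathfrak T_H$ with $Q|_V\cong Je|_V$.

The algebra $[Q,Q]$ restricts to $eJe=E$. So it is constant and isomorphic to $E$. Consider the adjoint functors $Q\otimes_E-$ and $[Q,-]$ between $E$-modules and $J$-modules in $\mathfrak T_H$. Their unit and counit become isomorphisms over $V$, so they are isomorphisms. Thus $J$ is Morita equivalent to $E$ in $\mathfrak T_H$.

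By (4), $A$ is Morita equivalent to $\operatorname{Ind}_H^GE=\mathcal C(\mathbf R^{(n)})\boxtimes E$, where $n=|S_0|$.

### Step 4: converse and uniqueness

If $E$ is simple and exact, so is $\operatorname{Ind}_H^GE$, by §2 and (2). Both properties are Morita invariant.

The module category of $\operatorname{Ind}_H^GE$ is the category of $E$-modules $W\in\mathfrak T_H$. The internal endomorphism object of $W$ in $\mathfrak T_G$ is $\operatorname{Ind}[W,W]$. By (2), it contains $\mathcal C(\mathbf R^{(n)})\boxtimes[W_L,W_L]$ for every $L$, and has this form when $W$ is constant. So $n$ is the least degree of the internal endomorphism object of a nonzero module. In particular it is a Morita invariant.

As a module category over $\mathfrak T$, the same category is a direct sum of copies of the category of $E$-modules in $\mathfrak T$. The latter is indecomposable, because $E$ is simple. So the Morita class of $E$ is also determined.

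The last assertion of Theorem 2 is Lemma 3.1(3). ∎

### Proof of Corollary 3

Take $\mathfrak T=\mathrm{Vec}_k$. By the classical Artin–Wedderburn theorem, we may take $E$ to be a division algebra $\Delta$, unique up to isomorphism.

Under the Morita equivalence, the regular module of a simple exact algebra $A$ corresponds to a nonzero $\Delta$-module in $\underline{\operatorname{Rep}}(G_n)$. This module has the form $V^*\otimes\Delta$. Hence
$$A=[A,A]\cong\operatorname{Ind}_{G_n}^G\big(\underline{\operatorname{End}}(V)\big)\otimes\Delta.$$
Conversely, these algebras are simple and exact, since $\underline{\operatorname{End}}(V)$ is Morita equivalent to $\mathbf 1$ for $V\neq0$ [EGNO, Example 7.10.2].

To recover $V$, restrict $A$ to $G_n$. It splits according to the $G_n$-orbits on $\mathbf R^{(n)}$, and exactly one orbit is a point. A nonzero direct factor supported on any other orbit splits after further restriction. So $\underline{\operatorname{End}}(V)\otimes\Delta$ is the only direct factor that stays simple under all restrictions. Its unique simple elementary module is $V\otimes\Delta$, which determines $V$.

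Finally, let $A$ be Azumaya, meaning that $A\ne0$ and $A\otimes A^{\rm op}\to\underline{\operatorname{End}}(A)$ is an isomorphism. Over every open $U$, the category of $A$-bimodules is then equivalent to $\underline{\operatorname{Rep}}(U)$, with $A$ corresponding to $\mathbf 1$. This has three consequences:

- $A$ is a projective bimodule, so it is separable and hence exact.
- Every restriction of $A$ is simple, so $n=0$.
- The bimodule endomorphisms of $A$ are scalars, so $\Delta$ is central.

Conversely, $\underline{\operatorname{End}}(V)\otimes\Delta$ is Azumaya when $\Delta$ is central. ∎

## 7. Proof of Theorem 4

### The two exceptional algebras

We treat $Z=Z_\bullet$. The other case is symmetric. For a step function $f$ and an arc $(a,b]$ of the circle,
$$\int_{(a,b]}f=\sum_{x\in(a,b]}\big(f(x)-f(x^-)\big).$$
So $Z$ is the kernel of the morphism that sends $f$ to the function $(a,b)\mapsto\int_{(a,b]}f$. In particular, $Z$ is a subobject of $C=\mathcal C(\mathbf S)$. It contains $1$ and is closed under pointwise products, so it is a subalgebra by (F1).

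Let $f\neq0$ lie in an ideal of $Z$. By left continuity, $f$ is a nonzero constant on some arc $(a,b]$. So the ideal contains $1_{(a,b]}$. By $\Pi$-invariance it also contains $1_{(b,a]}$, and hence their sum $1$. Thus $Z$ is simple.

For $x\ne y$, choose $f\in Z$ with $f(x)=1$ and $f(y)=0$. In $C\otimes_ZC$ we have
$$\delta_x\otimes\delta_y=\delta_xf\otimes\delta_y=\delta_x\otimes f\delta_y=0.$$
These point masses generate the off-diagonal summand of $\mathcal C(\mathbf S^2)$, which is the kernel of the multiplication of $C$. So multiplication $C\otimes_ZC\to C$ is an isomorphism. It follows that $C\otimes_Z(C/Z)=0$.

But $Z\otimes_Z(C/Z)=C/Z\neq0$. Tensoring with $C/Z$ therefore does not preserve the injection $Z\to C$. So $Z$ is not exact.

The restrictions of $Z_\bullet$ and $Z_\circ$ to $G$ are $\mathbf 1\oplus L_\bullet$ and $\mathbf 1\oplus L_\circ$, so the two algebras are not isomorphic.

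### Transitive $\Pi$-sets

Let $Y_n$ be the set of cyclically ordered $n$-tuples of distinct points of $\mathbf S$. Every transitive $\Pi$-set is a point or has the form $Y_n/\Gamma$, where $\Gamma\subset\mathbf Z/n$ acts by cyclic shifts. We recall the argument.

The pointwise stabilizers $\Pi(S)$ and $\Pi(S')$ of two nonempty finite sets generate $\Pi(S\cap S')$. If $S\cap S'\ne\emptyset$, this follows from (F2). If the sets are disjoint, pick $s\in S$ and apply the first case to $S$ and $S'\cup\{s\}$. The generated group then properly contains $\Pi(\{s\})$, which is a maximal subgroup by 2-transitivity.

Given an open subgroup $U$, choose $S$ minimal with $\Pi(S)\subset U$. Taking $S'=gS$ for $g\in U$ shows that $U$ preserves $S$, as required.

If $X$ is transitive, then $\mathcal C(X)$ is simple, since any nonzero ideal contains a point mass.

### Classification

Let $k$ be algebraically closed, and let $A$ be a simple commutative algebra in $\underline{\operatorname{Rep}}(\Pi)$. Apply Theorem 1 to a simple quotient of $A|_G$. This gives an algebra map $\chi\colon A|_U\to\mathbf 1$ for some open $U$. By (F1), the formula $a\mapsto(gU\mapsto\chi(g^{-1}a))$ defines an algebra map $A\to\mathcal C(\Pi/U)$, which is injective.

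Identify the points of $\Pi/U$ that $A$ does not separate. We get $A\subset\mathcal C(X)$, where $X$ is transitive and $A$ separates the points of $X$. If $X$ is a point, we are done. So let $X=Y_n/\Gamma$ with $n\ge1$.

**$A$ contains the indicator of a box.** As a $G$-set, $X$ consists of $r=n/|\Gamma|$ copies of $\mathbf R^{(n)}$ and some copies of $\mathbf R^{(n-1)}$. Since $A$ separates points, it surjects onto the functions on any finite subset of $X$. So Lemma 5.1 applies to the image of $A|_G$ in $\mathcal C(\mathbf R^{(n)})\otimes k^r$.

The copies of $\mathbf R^{(n-1)}$ contribute no $L_\lambda$ of length $n$, and every nonzero ideal of $k^r$ contains a coordinate line. Hence $A$ contains some $L_\lambda$, with $|\lambda|=n$, supported on a single copy of $\mathbf R^{(n)}$.

Fix open arcs $I_1,\dots,I_n$ in cyclic order, with disjoint closures. Their product maps injectively to $X$. Call its image $\Omega$, and put $N=A\cap\mathcal C(\Omega)$. Moving a small box by an element of $\Pi$ shows that $N\ne0$.

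The space $N$ is stable under multiplication by elements of $A$. By (F1), the subobject it generates is an ideal. Hence
$$N\text{ generates }A\text{ as an object of }\underline{\operatorname{Rep}}(\Pi). \tag{5}$$

Over the group fixing the endpoints of the arcs, there is a multiplicity-free decomposition
$$\mathcal C(\Omega)=\bigoplus_{\mu\in\{\bullet,\circ,\emptyset\}^n}L_{\mu_1}(I_1)\boxtimes\dots\boxtimes L_{\mu_n}(I_n),$$
where $L_\emptyset(I)=k\,1_I$. So $N$ is the sum of the terms indexed by some nonempty set $\Lambda$.

Give open arcs the type $\emptyset$. The group $\Pi$ is transitive on cyclically ordered $2n$-tuples. So for $\mu\in\Lambda$, the algebra $A$ contains the indicator of *every* product of subarcs $J_i\subset I_i$ of types $\mu_i$.

Call an index $i$ *one-sided* if the set $\{\mu_i:\mu\in\Lambda\}$ is $\{\bullet\}$ or $\{\circ\}$.

**Case 1: no index is one-sided.** Fix $x\in\Omega$. A half-open arc of either type is a difference of two open arcs. So for each $i$, the algebra $A$ contains the indicators of two boxes containing $x$ whose $i$th sides are $(a,x_i]$ and $[x_i,b)$. The product of these $2n$ functions is $\delta_x$. Hence $A=\mathcal C(X)$.

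**Case 2: some index $i$ is one-sided.** Then $\int f\,dx_i=0$ for all $f\in N$. For each $\gamma\in\Gamma$, some element of $\Pi$ permutes the arcs $I_j$ according to $\gamma$. This element preserves $\Omega$ and $N$. So $\int f\,dx_j=0$ for all $f\in N$ and all $j$ in the $\Gamma$-orbit of $i$.

Suppose that $n\ge2$. Let $\partial\colon\mathcal C(X)\to\mathcal C(Y_{n-1})$ be pullback to $Y_n$ followed by integration over the $i$th coordinate. The pullback of $f\in N$ is the sum of the $\Gamma$-translates of $f$, viewed as a function on $\prod I_j$. So $\partial N=0$, and (5) gives $\partial A=0$. But the fibers of $Y_n\to Y_{n-1}$ are open arcs, so $\partial1=-1$. This is a contradiction.

Thus $n=1$, $X=\mathbf S$, and $N=L_c(I_1)\subset Z_c$ for some letter $c$. By (5), $A\subset Z_c$. On the other hand, $A$ contains the indicators of all arcs of type $c$, and these span $Z_c$. So $A=Z_c$. ∎

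## 8. Proof of Theorem 5

Give $\mathcal C(\mathbf R^2)$ the matrix product
$$(fg)(x,z)=\int f(x,y)\,g(y,z)\,dy.$$
The functions supported on $\{x<y\}$ form a non-unital subalgebra $N=\mathcal C(\mathbf R^{(2)})$. The $G$-invariant element $e=-1_{x<y}$ of $N$ is idempotent, because a nonempty open interval has measure $-1$. So $B=eNe$ is a nonzero algebra in $\mathcal D$ with unit $e$.

Let $I$ be a nonzero ideal of $B$. Choose $f\in I$ and $y<z$ with $f(y,z)\neq0$. For $x<y$ and $w>z$,
$$\delta_{(x,y)}\,f\,\delta_{(z,w)}=f(y,z)\,\delta_{(x,w)}.$$
So the subobject $NIN$ contains a point mass, and hence equals $N$. Since $I=eIe$,
$$I\supset BIB=e(NIN)e=B.$$
Thus $B$ is simple.

Now restrict to $G(\{0\})$. The functions supported on $\{x<0<y\}$ form an ideal $K$ of $N$ with $K^2=0$. So $eKe$ is a square-zero ideal of $B|_{G(\{0\})}$. It is nonzero, because
$$e\,\delta_{(-1,1)}\,e=1_{\{x<-1,\ y>1\}}.$$
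A nonzero square-zero ideal is not a direct factor. By Lemma 3.1, $B$ is not exact. ∎
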